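\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Fil}{\mathrm F}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\iEnd}{\underline{End}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{thmintro}{Theorem}[section]
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
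\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{\bf Semiorthogonal components\\ and splitting varieties of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in characteristic zero, the least dimension of a smooth projective variety whose K-motive contains a given central division algebra. It is the least $d$ such that the Euler characteristics of the subvarieties of dimension at most $d$ of the Severi--Brauer variety have no common factor. The lower bound holds over every field. We also show that the index of a division algebra giving a semiorthogonal component on a $d$-fold divides the $d$-th Todd denominator. For a generic $p$-primary algebra with prescribed indices of tensor powers we find the exact dimension in which such a component first appears. The main ingredient is a degree formula for the Euler pairing of twisted sheaves of arbitrary rank.
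\end{abstract}

\tableofcontents

\section{Introduction}

Over a field that is not algebraically closed, the simplest pieces of a derived category of coherent sheaves are the categories $\D^b(A)$ of modules over separable algebras. The basic example is Bernardara's decomposition \cite{Ber09} for the Severi--Brauer variety of a central simple algebra $A$ of degree $n$:
\[
\D^b(\SB(A))=\langle \D^b(k),\D^b(A),\ldots,\D^b(A^{\otimes (n-1)})\rangle .
\]
Panin showed that the K-motive of any twisted flag variety is a sum of Tits algebras \cite{Pan94}. Building on \cite{SvdK24}, Ananyevskiy and Samokhin recently lifted this to semiorthogonal decompositions, also in families \cite{AS26}. Components of the same kind appear on del Pezzo surfaces \cite{AB18} and on forms of toric Fano varieties \cite{Wue26}.

These results start from a variety and produce algebras. The converse problem is to decide which algebras can appear on varieties of a given dimension. It matters for applications, because the categorical approach to rationality measures a component by the least dimension of a variety carrying it \cite{BB12,Kuz16,AB18}. This number depends on the arithmetic of $A$, since $\D^b(A)$ becomes the derived category of a point after a field extension. For small indices it was studied in \cite{AB18,Nov16}, and the relations among the K-motives of separable algebras were described in \cite{TVdB16}. The difficulty in general is that a variety carrying $\D^b(A)$ need not split $A$. It may have rational points, and the component may consist of torsion complexes.

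In this paper we solve the converse problem for K-motives in characteristic zero. Let $A$ be a central division algebra over $k$. We say that $A$ \emph{occurs} on a smooth projective variety $X$ if some $P\in\D^b(X)$ satisfies $\End(P)\cong A$ and $\Hom(P,P[i])=0$ for $i\ne0$. Let $I_d(A)\subseteq\Z$ be the ideal generated by the numbers $\chi(Z,\Oo_Z)$ for integral closed subvarieties $Z\subseteq\SB(A)$ of dimension at most $d$, and put
\[
\delta(A):=\min\{d\mid I_d(A)=\Z\}.
\]

\begin{thmintro}[Lemma~\ref{lem:action} and Theorem~\ref{thm:main}]\label{thm:A}
Let $A$ be a central division algebra over a field $k$ and let $d\ge 0$. Consider the following conditions.
\begin{enumerate}
\item $A$ is a direct summand of the K-motive of a smooth projective variety of dimension at most $d$.
\item $\delta(A)\le d$.
\item For every prime $p$ there is a connected smooth projective variety $Z$ of dimension at most $d$ such that $k(Z)$ splits $A$ and $p\nmid\chi(Z,\Oo_Z)$.
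\end{enumerate}
Then $(3)\Rightarrow(1)\Rightarrow(2)$, and in characteristic zero the three conditions are equivalent. Condition $(1)$ holds whenever $A$ occurs on a smooth projective variety of dimension at most $d$.
\end{thmintro}

\noindent Thus a semiorthogonal component can always be traded for splitting varieties without increasing the dimension. The same construction gives universal numerical restrictions. Denote by $\tau_d:=\prod_p p^{\lfloor d/(p-1)\rfloor}$ the Todd denominators, so that $\tau_1=2$, $\tau_2=12$, $\tau_3=24$, $\tau_4=720$.

\begin{thmintro}[Theorem~\ref{thm:index}]\label{thm:B}
If $A$ occurs on a smooth projective variety of dimension $d$ over an arbitrary field, then
\[
\ind A\mid\tau_d,\qquad \per A\mid\lcm(1,2,\ldots,d+1).
\]
Both bounds are sharp at every prime.
\end{thmintro}

For generic algebras the bound of Theorem~\ref{thm:A} can be computed, and it is attained by an actual semiorthogonal component. If $A$ has period $p^s$ for a prime $p$, put
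\[
b(A):=\sum_{j=0}^{s-1}\varphi\bigl(\ind A^{\otimes p^j}\bigr),
\]
where $\varphi$ is Euler's function. The indices $\ind A^{\otimes p^j}$, $0\le j\le s$, form a strictly decreasing sequence of powers of $p$ ending with $1$, which we call the \emph{index sequence} of $A$.

\begin{thmintro}[Theorems~\ref{thm:upper} and~\ref{thm:generic}]\label{thm:C}
Let $p$ be a prime.
\begin{enumerate}
\item Every central division algebra $A\ne k$ of $p$-power index occurs on a smooth Fano variety of dimension $b(A)$.
\item For every index sequence, the generic division algebra $A$ with this sequence has $\delta(A)=b(A)$. In particular, it occurs on no smooth projective variety of dimension less than $b(A)$.
\end{enumerate}
\end{thmintro}

\noindent For example, let $A$ have period $2$ and index $2^e$. If $A$ is a product of $e$ quaternion algebras then it first occurs in dimension $e$, while if $A$ is generic then it first occurs in dimension $2^{e-1}$. Near the least dimension the presence of $A$ has geometric consequences.

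\begin{corintro}[Corollaries~\ref{cor:extremal} and~\ref{cor:birational}]
Let $A\ne k$ be a central division algebra of $p$-power index and let $X$ be a connected smooth projective variety.
\begin{enumerate}
\item If $A$ occurs on $X$ and $\dim X=\delta(A)$, then $k(X)$ splits $A$, and a semiorthogonal decomposition of $\D^b(X)$ contains $\D^b(A)$ at most once.
\item If $\operatorname{char}k=0$ and $\dim X\le\delta(A)+1$, then the multiplicity of $A$ on $X$ modulo $p$ (see Definition~\ref{def:mult}) is a birational invariant.
\end{enumerate}
\end{corintro}

Theorem~\ref{thm:A} is deduced from a degree formula (Theorem~\ref{thm:degree}). Two oppositely twisted sheaves on $X$ become ordinary sheaves on $X\times\SB(A)$. We apply to one of them a combination of Adams operations which raises the codimension of support to $\dim\SB(A)$. By the acyclicity of $\Oo(-1),\ldots,\Oo(1-n)$ on $\mathbb P^{n-1}$, this does not change the Euler pairing.

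The ideals $I_d(A)$ are the indices of Esnault, Levine and Wittenberg \cite{ELW15,Kol13} for $\SB(A)$, and the use of Todd denominators to compare Euler characteristics with degrees of points is taken from there. Degree formulas for $\chi(\Oo_X)$ were obtained by Zainoulline \cite{Zai10} and Haution \cite{Hau13}. The computation for generic algebras follows Karpenko's method for the topological filtration of Severi--Brauer varieties \cite{Kar95,Kar98}.

Our results fall short of a complete answer for derived categories. We do not know the least dimension in which an arbitrary algebra occurs, in particular for composite index, and we do not claim that it always equals $\delta(A)$.

We use the following conventions and notation.
\begin{itemize}\itemsep0pt
\item Varieties need not be connected, and the dimension of a variety is the maximum over its components.
\item Functors are derived and $k$-linear. Euler characteristics are computed over $k$.
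\item A bar denotes extension of scalars to an algebraic closure.
\item Standard facts on central simple algebras can be found in \cite{GS17}.
\end{itemize}

\begin{tabular}{l|l}
$k$ & a field\\
$\ind A$, $\per A$ & the index and the period of a central simple algebra $A$\\
$\D^b(X,A)$ & the bounded derived category of coherent left $A\otimes\Oo_X$-modules\\
$K_0(X,A)$ & its Grothendieck group\\
$\Fil^iK_0(X)$ & the subgroup generated by sheaves supported in codimension at least $i$\\
$\chi(M,N)$ & the Euler form $\sum_i(-1)^i\dim_k\Hom(M,N[i])$
\end{tabular}

\section{A degree formula for twisted sheaves}

\subsection{Recollection on Severi--Brauer varieties and the topological filtration}

In this section we fix the notation for Severi--Brauer varieties and list the properties of Grothendieck groups that are used below.

Throughout the paper $A$ is a central division algebra of degree $n$ over $k$.

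\begin{definition}\label{def:SB}
Let $Y:=\SB(A)$ be the variety of left ideals of dimension $n$ in $A$, and let $\J\subseteq A\otimes\Oo_Y$ be the tautological ideal. If $\bar A=\End(V)$, then
\[
\bar Y\cong\mathbb P^{n-1},\qquad \bar\J\cong V\otimes\Oo(-1).
\]
The action of $A$ gives an isomorphism $A\otimes\Oo_Y\cong\iEnd\J$. Hence the residue field of every point of $Y$ splits $A$, and the degree of every closed point is divisible by $n$.

The \emph{$d$-th Euler ideal} $I_d(A)\subseteq\Z$ is generated by $\chi(Z,\Oo_Z)$ for integral closed $Z\subseteq Y$ with $\dim Z\le d$. By d\'evissage, it contains the Euler characteristic of every coherent sheaf on $Y$ with support of dimension at most $d$. We have
\[
0=I_{-1}(A)\subseteq I_0(A)=n\Z\subseteq I_1(A)\subseteq\ldots\subseteq I_{n-1}(A)=\Z,
\]
and $\delta(A)$ denotes the least $d$ with $I_d(A)=\Z$. If $n$ is a power of a prime $p$, then $I_d(A)\subseteq p\Z$ for all $d<\delta(A)$.
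\end{definition}

For a smooth projective variety $W$ we denote by $c_i\colon K_0(W)\to K_0(W)$ the Chern classes with values in K-theory. They satisfy the Whitney formula and are normalized by $c_1(\mathcal L)=1-[\mathcal L^*]$ for line bundles. The following is standard, see \cite[Example~15.1.5]{Ful98} and \cite[\S~2]{Kar98}.

\begin{proposition}\label{prop:filtration}
Let $W$ be a connected smooth projective variety.
\begin{enumerate}
\item One has $\Fil^iK_0(W)\cdot\Fil^jK_0(W)\subseteq\Fil^{i+j}K_0(W)$, and $\Fil^1K_0(W)$ is the kernel of the rank.
\item The Chern class $c_i$ takes values in $\Fil^iK_0(W)$.
\item The assignment $[Z]\mapsto[\Oo_Z]$ is a surjective homomorphism of graded rings from $\CH^*(W)$ onto $\bigoplus_i\Fil^iK_0(W)/\Fil^{i+1}K_0(W)$. It commutes with pullbacks and with Chern classes.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:Theta}
For $a\in\Z$ let $\psi^a$ be the Adams operation. It is a natural ring endomorphism of $K_0$ with $\psi^a[\mathcal L]=[\mathcal L^{\otimes a}]$ for line bundles. In particular, $\psi^0$ is the rank and $\psi^{-1}$ is the duality. We put
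\[
\Theta:=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}\psi^{1-i}.
\]
\end{definition}

\begin{lemma}\label{lem:Theta}
For a connected smooth projective variety $W$ one has $\Theta(K_0(W))\subseteq\Fil^{n-1}K_0(W)$.
\end{lemma}
\begin{proof}
Let $s_j$ be the $j$-th Newton polynomial in the Chern classes, with $s_0$ being the rank. This is an additive operation with $s_j[\mathcal L]=c_1(\mathcal L)^j$. For $j>0$ it is an integral polynomial of weighted degree $j$ in the $c_i$, so it takes values in $\Fil^jK_0(W)$ by Proposition~\ref{prop:filtration}. For the class $t$ of a line bundle the element $1-t^{-1}$ is nilpotent, and
\[
\Theta(t)=t(1-t^{-1})^{n-1}=\sum_{j\ge n-1}(1-t^{-1})^j .
\]
The splitting principle gives $\Theta=\sum_{j\ge n-1}s_j$, and the claim follows.
\end{proof}

\subsection{Exceptional objects and summands of K-motives}

In this section we express the presence of $A$ in the derived category, or in the K-motive, through a pairing on twisted Grothendieck groups.

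In this section $X$ is a smooth projective variety over $k$.

\begin{definition}\label{def:pairing}
The \emph{Euler pairing} is
\[
\langle-,-\rangle\colon K_0(X,A^\op)\times K_0(X,A)\to\Z,\qquad \langle f,e\rangle:=\chi(X,f\otimes_Ae).
\]
By Morita equivalence there are unique $e_0,f_0\in K_0(\bar X)$ with $\bar e=V\otimes e_0$ and $\bar f=V^*\otimes f_0$. Then
\begin{equation}\label{eq:pairing}
\langle f,e\rangle=\chi(\bar X,f_0e_0)=\frac1{n^2}\chi(X,f\otimes e).
\end{equation}
If $X$ is connected, the \emph{reduced rank} $\rk f$ is the rank of $f_0$. The generic fiber of a coherent right $A\otimes\Oo_X$-module is a module over $A_{k(X)}$, so $\rk f$ is divisible by $\ind A_{k(X)}$.

In Panin's category of K-motives \cite{Pan94} the morphisms between $X$ and $(\Spec k,A)$ in the two directions form the groups $K_0(X,A)$ and $K_0(X,A^\op)$. The endomorphism ring of $(\Spec k,A)$ is $K_0(A\otimes A^\op)=\Z\cdot[A]$. The composition of $e$ and $f$ is the class of the bimodule $\mathrm R\Gamma(X,e\otimes f)$, which equals $\langle f,e\rangle\cdot[A]$ by~\eqref{eq:pairing}. Thus \emph{$A$ is a direct summand of the K-motive of $X$} precisely when $\langle f,e\rangle=1$ for some $e$ and $f$.
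\end{definition}

\begin{definition}
We say that a $k$-algebra $B$ \emph{occurs on $X$} if there is $P\in\D^b(X)$ with $\End(P)\cong B$ and $\Hom(P,P[i])=0$ for $i\ne0$. Passing to $P^*$ shows that $B$ occurs if and only if $B^\op$ does. In particular, $B$ occurs whenever $\D^b(B)$ is a semiorthogonal component of $\D^b(X)$. Compare with the separable-exceptional objects of \cite{AS26}.
\end{definition}

\begin{example}\label{ex:occurs}
Suppose that $\mathrm R\Gamma(X,\Oo_X)=k$ and that $B\otimes\Oo_X\cong\iEnd\mathcal M$ for a vector bundle $\mathcal M$. Then $\mathrm R\Hom(\mathcal M,\mathcal M)=B$, so $B$ occurs on $X$. For instance, a tensor product of central simple algebras occurs on the product of their Severi--Brauer varieties.
\end{example}

\begin{lemma}\label{lem:action}
Let $M,N\in\D^b(X)$ admit homomorphisms of $k$-algebras $A\to\End(M)$ and $A\to\End(N)$. Then $\chi(M,N)=n^2\langle f,e\rangle$ for some $f\in K_0(X,A^\op)$ and $e\in K_0(X,A)$. In particular, if $A$ occurs on $X$, then it is a direct summand of the K-motive of $X$.
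\end{lemma}
\begin{proof}
The algebra $A^\op\otimes A\cong\mathrm M_{n^2}(k)$ acts on the object $A\otimes M$ of $\D^b(X,A)$. This category is idempotent complete, so $A\otimes M\cong E_M^{\oplus n^2}$ for some $E_M\in\D^b(X,A)$. After forgetting the action we get $n^2[E_M]=n^2[M]$ in $K_0(X)$. Define $E_N$ in the same way. Then~\eqref{eq:pairing} gives
\[
\chi(M,N)=\chi(X,E_M^*\otimes E_N)=n^2\langle[E_M^*],[E_N]\rangle .
\]
For the last claim take $M=N=P$, so that $\chi(P,P)=\dim_kA=n^2$.
\end{proof}

\begin{remark}
Nothing is lost by restricting to central division algebras. If a separable algebra occurs on $X$, then splitting idempotents shows that the division algebra $A$ underlying any of its simple factors occurs on $X$. If $L$ is the center of $A$, then $A$ is a direct factor of the $L$-algebra $A\otimes_kL$, so it occurs on $X_L$ over $L$.
\end{remark}

\subsection{The degree formula}

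In this section we show that the Euler pairing on a variety of dimension $d$ takes values in $I_d(A)$, and deduce Theorem~\ref{thm:A}.

\begin{definition}\label{def:untwist}
Let $X$ be a smooth projective variety. For $e\in K_0(X,A)$ and $f\in K_0(X,A^\op)$ we put
\[
e':=\J^*\otimes_Ae,\qquad f':=f\otimes_A\J,
\]
omitting the pullbacks to $X\times Y$. These are elements of the ordinary Grothendieck group $K_0(X\times Y)$. In the notation of Definition~\ref{def:pairing},
\[
\bar e'=e_0\boxtimes[\Oo(1)],\qquad \bar f'=f_0\boxtimes[\Oo(-1)].
\]
\end{definition}

\begin{proposition}\label{prop:key}
In the notation of Definitions~\ref{def:Theta} and~\ref{def:untwist} one has
\[
\langle f,e\rangle=\chi\bigl(X\times Y,\,f'\cdot\Theta(e')\bigr).
\]
\end{proposition}
\begin{proof}
Both sides can be computed over the algebraic closure. There
\[
\bar f'\cdot\psi^{1-i}(\bar e')=\bigl(f_0\cdot\psi^{1-i}(e_0)\bigr)\boxtimes[\Oo(-i)].
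\]
By the K\"unneth formula the right-hand side of the claim equals
\[
\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}\,\chi\bigl(\bar X,f_0\cdot\psi^{1-i}(e_0)\bigr)\,\chi\bigl(\mathbb P^{n-1},\Oo(-i)\bigr).
\]
The terms with $1\le i\le n-1$ vanish. The term with $i=0$ is $\chi(\bar X,f_0e_0)=\langle f,e\rangle$.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $X$ be a connected smooth projective variety of dimension $d$. There is a homomorphism $\varepsilon\colon K_0(X,A)\to I_d(A)$ such that
\[
\langle f,e\rangle\equiv\rk f\cdot\varepsilon(e)\pmod{I_{d-1}(A)}
\]
for all $f\in K_0(X,A^\op)$ and $e\in K_0(X,A)$. In particular, $\langle f,e\rangle\in I_d(A)$.
\end{theorem}
\begin{proof}
The variety $X\times Y$ is smooth and connected of dimension $d+n-1$. If a coherent sheaf on it has support of dimension at most $m$, then so do all its higher direct images on $Y$. Hence
\begin{equation}\label{eq:push}
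\chi\bigl(\Fil^{n-1}K_0(X\times Y)\bigr)\subseteq I_d(A),\qquad
\chi\bigl(\Fil^{n}K_0(X\times Y)\bigr)\subseteq I_{d-1}(A).
\end{equation}
Put $\varepsilon(e):=\chi(X\times Y,\Theta(e'))$. It lies in $I_d(A)$ by Lemma~\ref{lem:Theta} and~\eqref{eq:push}. The class $f'$ has rank $\rk f$, so Proposition~\ref{prop:filtration} and Lemma~\ref{lem:Theta} yield
\[
(f'-\rk f)\cdot\Theta(e')\in\Fil^nK_0(X\times Y).
\]
By Proposition~\ref{prop:key} the Euler characteristic of this element is $\langle f,e\rangle-\rk f\cdot\varepsilon(e)$. The claim follows from~\eqref{eq:push}.
\end{proof}

\begin{theorem}\label{thm:main}
For the conditions of Theorem~\ref{thm:A} one has $(3)\Rightarrow(1)\Rightarrow(2)$. If $\operatorname{char}k=0$, then also $(2)\Rightarrow(3)$.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The Euler pairing on a variety is the sum of the pairings on its connected components, so Theorem~\ref{thm:degree} gives $1\in I_d(A)$.

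$(3)\Rightarrow(1)$. Choose finitely many varieties $Z_i$ as in (3) and integers $a_i$ with $\sum a_i\chi(Z_i,\Oo_{Z_i})=1$. The map $\Br(Z_i)\to\Br(k(Z_i))$ is injective, so $A\otimes\Oo_{Z_i}\cong\iEnd\mathcal M_i$ for a vector bundle $\mathcal M_i$. We have $\mathcal M_i^*\otimes_A\mathcal M_i\cong\Oo_{Z_i}$. Thus on the disjoint union of the $Z_i$ the classes $e=\sum a_i[\mathcal M_i]$ and $f=\sum[\mathcal M_i^*]$ satisfy $\langle f,e\rangle=1$.

$(2)\Rightarrow(3)$. Fix $p$ and choose an integral closed $Z'\subseteq Y$ of the least possible dimension $m$ with $p\nmid\chi(Z',\Oo_{Z'})$. Then $m\le d$ and $I_{m-1}(A)\subseteq p\Z$. Let $\pi\colon Z\to Z'$ be a projective resolution of singularities. The cone of $\Oo_{Z'}\to\pi_*\Oo_Z$ is supported in dimension less than $m$, so $\chi(Z,\Oo_Z)\equiv\chi(Z',\Oo_{Z'})\pmod p$. The field $k(Z)$ is the residue field of a point of $Y$, hence it splits $A$.
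\end{proof}

\subsection{Bounds for the index and the period}

In this section we prove Theorem~\ref{thm:B}. For algebras of equal period and index, the following lemma is a consequence of Karpenko's description of the topological filtration \cite{Kar95}. We give a direct proof.

\begin{lemma}\label{lem:period}
Let $q>1$ be a power of a prime $p$ dividing $\per A$, and let $Z\subseteq Y$ be a closed subvariety with $\dim Z<q-1$. Then $[\Oo_{\bar Z}]\in pK_0(\bar Y)$. In particular, $I_{q-2}(A)\subseteq p\Z$.
\end{lemma}
\begin{proof}
Let $Q(i):=\chi(\bar Z,\Oo(i))$ be the Hilbert polynomial. For $i\ge0$ the cohomology groups of $(\J^*)^{\otimes i}|_Z$ are right modules over $A^{\otimes i}$, so their dimensions are divisible by $n^i\ind A^{\otimes i}$. Their alternating sum is $n^iQ(i)$. Hence $\ind A^{\otimes i}$ divides $Q(i)$, and therefore $p\mid Q(i)$ whenever $q\nmid i$.

Let $T$ be the shift operator, $(TQ)(i)=Q(i+1)$. Since $\deg Q<q-1$, we have $(T-1)^{q-1}Q=0$. On the other hand,
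\[
(T-1)^{q-1}\equiv1+T+\ldots+T^{q-1}\pmod p .
\]
Thus the sum of any $q$ consecutive values of $Q$ is divisible by $p$. Exactly one of $q$ consecutive integers is a multiple of $q$, so $p\mid Q(i)$ for all $i\ge0$. It remains to note that the functionals $\chi(-\otimes\Oo(i))$, $0\le i<n$, identify $K_0(\mathbb P^{n-1})$ with $\Z^n$.
\end{proof}

\begin{theorem}\label{thm:index}
Suppose that $A$ is a direct summand of the K-motive of a smooth projective variety $X$ of dimension at most $d$. Then $\ind A\mid\tau_d$ and $\per A\mid\lcm(1,2,\ldots,d+1)$. For every prime $p$ the $p$-part of either bound is attained, over a suitable field, by an algebra occurring in dimension $d$.
\end{theorem}
\begin{proof}
We have $I_d(A)=\Z$ by Theorem~\ref{thm:main}. So Lemma~\ref{lem:period} shows that every prime power dividing $\per A$ is at most $d+1$.

For the index we show that $n$ divides $\tau_d\langle f,e\rangle$ for all $e$ and $f$. Since $\tau_i\mid\tau_d$ for $i\le d$, we may assume that $X$ is connected of dimension $d$. By Proposition~\ref{prop:key} and additivity, it suffices to prove that $n$ divides $\tau_d\,\chi(X\times Y,[\mathcal N]\cdot\Theta[\mathcal M])$ for vector bundles $\mathcal M,\mathcal N$ on $X\times Y$.

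Let $R$ be the set of rational power series, in finitely many variables, whose part of degree $j$ has coefficients in $\tau_j^{-1}\Z$ for every $j$. Since $\tau_i\tau_j\mid\tau_{i+j}$, this is a ring, and its elements with constant term $1$ are invertible in it. Legendre's formula gives $(j+1)!\mid\tau_j$. Hence $R$ contains the series $e^x$, $u(x):=(1-e^{-x})/x$ and $u(x)^{-1}$.

Let $x_a$, $y_b$ and $t_c$ be the Chern roots, in the Chow ring, of $\mathcal M$, $\mathcal N$ and the tangent bundle of $X\times Y$. By the Hirzebruch--Riemann--Roch theorem, $\chi([\mathcal N]\cdot\Theta[\mathcal M])$ is the degree of the component of degree $d+n-1$ of
\[
\sum_ax_a^{n-1}\cdot\Bigl(e^{x_a}u(x_a)^{n-1}\sum_be^{y_b}\prod_cu(t_c)^{-1}\Bigr).
\]
The series in parentheses belongs to $R$. After multiplication by $\tau_d$ the component in question is therefore an integral polynomial, symmetric in each of the three groups of variables. So it is an integral polynomial in the Chern classes, and it defines a zero-cycle on $X\times Y$. The degree of such a cycle is divisible by $n$.

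For sharpness, put $r:=\lfloor d/(p-1)\rfloor$. The tensor product of $r$ independent generic cyclic algebras of degree $p$ is a division algebra of index $p^r$, and it occurs in dimension $r(p-1)\le d$ by Example~\ref{ex:occurs}. Likewise, a division algebra of degree and period $q\le d+1$ occurs in dimension $q-1$. Taking the product with a projective space makes the dimension equal to $d$.
\end{proof}

\begin{remark}
Let $S$ be a connected smooth variety, let $\mathcal A$ be a sheaf of Azumaya algebras on $S$, and let $\mathcal X\to S$ be smooth and projective of relative dimension $d$. Suppose that $\mathcal X$ carries an $S$-relative $\mathcal A$-exceptional object in the sense of \cite{AS26}. Then the theorem applies to the generic fiber. So the generic index of $\mathcal A$ divides $\tau_d$, and its class in $\Br(S)$ is killed by $\lcm(1,\ldots,d+1)$, whatever the dimension of $S$.
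\end{remark}

\section{The least dimension for primary algebras}

\subsection{Fano complete intersections}

In this section we construct a variety of dimension $b(A)$ on which $A$ occurs.

In this section $p$ is a prime, $s\ge1$, and $n_0>n_1>\ldots>n_s=1$ are powers of $p$. We put
\[
w_j:=p^jn_j,\qquad b:=\sum_{j=0}^{s-1}\varphi(n_j).
\]
Note that $w_j$ divides $w_{j-1}$. If $\per A=p^s$, then the index sequence $n_j=\ind A^{\otimes p^j}$ is of this form, because the index of a non-split $p$-primary algebra drops on taking the $p$-th tensor power.

\begin{lemma}\label{lem:max}
The maximum of $\sum_{j=1}^sa_jn_j$ over the non-negative integers $a_j$ satisfying $\sum_{j=1}^sa_jw_j\le n_0-1$ equals $n_0-1-b$.
\end{lemma}
\begin{proof}
Put $u_j:=\sum_{i=1}^ja_iw_i$ and $u_0:=0$. Both $u_j$ and $n_0$ are multiples of $w_j$, so $u_j\le n_0-w_j$. Equality holds for all $j$ when $a_j=w_{j-1}/w_j-1$. The sum
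\[
\sum_{j=1}^sa_jn_j=\sum_{j=1}^sp^{-j}(u_j-u_{j-1})
\]
is a combination of $u_1,\ldots,u_s$ with positive coefficients. So its maximum is
\[
\sum_{j=1}^sp^{-j}(w_{j-1}-w_j)=\sum_{j=1}^s\Bigl(\frac{n_{j-1}}p-n_j\Bigr)=\sum_{j=1}^s\bigl(n_{j-1}-n_j-\varphi(n_{j-1})\bigr)=n_0-1-b.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Let $A$ have index sequence $n_0>\ldots>n_s$. Then there is a smooth Fano subvariety $X\subseteq\SB(A)$ of dimension $b$ on which all the tensor powers of $A$ occur.
\end{theorem}
\begin{proof}
Let $N_j$ be a simple left $A^{\otimes p^j}$-module and put
\[
\mathcal M_j:=(\J^*)^{\otimes p^j}\otimes_{A^{\otimes p^j}}N_j .
\]
This is a vector bundle on $Y$ with $\bar{\mathcal M}_j\cong\Oo(p^j)^{\oplus n_j}$. Choose $a_j$ attaining the maximum in Lemma~\ref{lem:max} and put $\mathcal M:=\bigoplus_j\mathcal M_j^{\oplus a_j}$. By Bertini's theorem, the sections of $\bar{\mathcal M}$ that define a smooth complete intersection form a dense open set. The field $k$ is infinite by Wedderburn's theorem, so this set contains a section defined over $k$. Let $X$ be its zero locus.

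We have $\dim X=n_0-1-\sum a_jn_j=b$. The degrees of the equations of $\bar X\subseteq\mathbb P^{n_0-1}$ add up to $\sum a_jw_j\le n_0-1$. Hence $X$ is Fano, and the Koszul resolution gives $\mathrm R\Gamma(X,\Oo_X)=k$. The claim follows from Example~\ref{ex:occurs} applied to the bundles $\J^{\otimes i}|_X$.
\end{proof}

\subsection{Generic algebras}

In this section we show that Theorem~\ref{thm:upper} is optimal for every index sequence. The generic algebras are those of \cite{SVdB92} and \cite[\S~3]{Kar98}.

We keep the notation $p$, $n_j$, $w_j$ and $b$ of the previous section.

\begin{definition}\label{def:generic}
Let $A_0$ be a central division algebra of degree and period $n_0$ over a field $k_0$. Generic cyclic algebras provide such examples over a suitable extension of any field. For $1\le j\le s$ let $Z_j$ be the generalized Severi--Brauer variety of left ideals of reduced dimension $n_j$ in $A_0^{\otimes p^j}$. Put
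\[
Z:=Z_1\times\ldots\times Z_s,\qquad k:=k_0(Z),\qquad A:=A_0\otimes_{k_0}k.
\]
We call $A$ a \emph{generic algebra with index sequence $n_0>\ldots>n_s$}.
\end{definition}

The name is justified by the following known fact.

\begin{lemma}
One has $\ind A^{\otimes p^l}=n_l$ for $0\le l\le s$. In particular, $A$ is a division algebra.
\end{lemma}
\begin{proof}
The index divides $n_l$. This is clear for $l=0$, and for $l\ge1$ it holds because $Z_l$ has a $k$-point. Blanchet's index reduction formula \cite{Bla91}, applied to each factor of $Z$, says that
\[
\ind A^{\otimes p^l}=\gcd_{i_1,\ldots,i_s}\ \Bigl(\ind A_0^{\otimes N}\cdot\prod_{j=1}^s\frac{n_j}{\gcd(i_j,n_j)}\Bigr),\qquad N:=p^l+\sum_{j=1}^si_jp^j .
\]
All the terms are powers of $p$. If $p^{l+1}\nmid N$, then $\ind A_0^{\otimes N}\ge n_0/p^l\ge n_l$. Otherwise $p^{l+1}\nmid i_jp^j$ for some $j$. Then $j\le l$, and $n_j/\gcd(i_j,n_j)\ge n_j/p^{l-j}\ge n_l$.
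\end{proof}

\begin{theorem}\label{thm:generic}
For the algebra of Definition~\ref{def:generic} one has $\delta(A)=b$. Moreover, $b$ is the least dimension of a smooth projective variety over $k$ on which $A$ occurs, and also the least dimension of one whose K-motive has $A$ as a direct summand.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:action} and Theorems~\ref{thm:main} and~\ref{thm:upper}, it suffices to show that $I_{b-1}(A)\subseteq p\Z$. Put $c:=n_0-b$, so that $I_{b-1}(A)=\chi(\Fil^cK_0(Y))$. We prove that $\Fil^cK_0(Y)$ has zero image in
\[
K_0(\bar Y)/p=\mathbb F_p[h]/(h^{n_0}),\qquad h:=1-[\Oo(-1)].
\]

Let $Y_0:=\SB(A_0)$, with tautological ideal $\J_0$. Since $A_0^{\otimes p^j}\otimes\Oo_{Y_0}\cong\iEnd(\J_0^{\otimes p^j})$, the projection $Y_0\times Z_j\to Y_0$ is the Grassmann bundle of rank $n_j$ subbundles of $(\J_0^*)^{\otimes p^j}$. Denote by $\mathcal S_j$ the pullback of its tautological bundle to $Y_0\times Z$. Over the algebraic closure of $k_0$, the bundle $\mathcal S_j$ is the external product of $\Oo(p^j)$ with a bundle on $\bar Z$. So its restriction to the geometric generic fiber $\bar Y$ of $Y_0\times Z\to Z$ is $\Oo(p^j)^{\oplus n_j}$.

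By the Grassmann bundle theorem, $\CH^*(Y_0\times Z)$ is generated over $\CH^*(Y_0)$ by the Chern classes of the $\mathcal S_j$. Proposition~\ref{prop:filtration} then shows that $\Fil^cK_0(Y_0\times Z)$ is spanned by the products $y\cdot\mu$, where $y\in\Fil^aK_0(Y_0)$ for some $a\ge0$ and $\mu$ is a monomial of weighted degree at least $c-a$ in the classes $c_i(\mathcal S_j)$. As $K_0(Y_0)=\Z\oplus\Fil^1K_0(Y_0)$, we may take $y=1$ when $a=0$. The restriction to the generic fiber
\[
\Fil^cK_0(Y_0\times Z)\to\Fil^cK_0(Y)
\]
is surjective, since a subvariety of $Y$ is the generic fiber of its closure. It remains to treat the products $y\cdot\mu$.

If $a\ge1$, then $y$ has zero image in $K_0(\bar Y)/p$ by Lemma~\ref{lem:period}, applied to $A_0$ and $q=n_0$. Suppose that $a=0$ and $y=1$. On $\bar Y$ we have
\[
c_i(\mathcal S_j)=\binom{n_j}{i}\bigl(1-[\Oo(-p^j)]\bigr)^i\equiv\binom{n_j}{i}h^{ip^j}\pmod p .
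\]
Since $n_j$ is a power of $p$, this is zero for $0<i<n_j$, and it is $h^{w_j}$ for $i=n_j$. So the image of $\mu$ vanishes unless $\mu=\prod_jc_{n_j}(\mathcal S_j)^{a_j}$, in which case it is $h^{\sum a_jw_j}$. Here $\sum a_jn_j\ge c>n_0-1-b$. Lemma~\ref{lem:max} yields $\sum a_jw_j\ge n_0$, so the image is again zero.
\end{proof}

\begin{example}
The number $\delta(A)$ is not determined by the index sequence. Let $A$ be a division algebra of index $p^e$ which is a tensor product of $e$ algebras of degree $p$. It occurs in dimension $e(p-1)$ by Example~\ref{ex:occurs}, and in no smaller dimension by Theorem~\ref{thm:index}. The generic algebra with the same index sequence $p^e>1$ first occurs in dimension $p^{e-1}(p-1)$.

For $p^e=8$ these dimensions are $3$ and $4$. They are realized by a product of three conics and by a twisted intersection of three quadrics in $\mathbb P^7$, respectively.
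\end{example}

\subsection{Varieties of small dimension and categorical representability}

In this section we apply the congruence of Theorem~\ref{thm:degree} to varieties whose dimension is close to $\delta(A)$. We also extend the lower bound to arbitrary semiorthogonal decompositions.

In this section $A\ne k$ has index a power of a prime $p$.

\begin{definition}\label{def:mult}
For a smooth projective variety $X$, the \emph{multiplicity} $\mu_A(X)$ is the rank of the pairing
\[
K_0(X,A^\op)/p\times K_0(X,A)/p\to\mathbb F_p
\]
induced by the Euler pairing. If a semiorthogonal decomposition of $\D^b(X)$ has $m$ components equivalent to $\D^b(A)$, then $\mu_A(X)\ge m$. Indeed, the classes constructed from these components in the proof of Lemma~\ref{lem:action} have a unitriangular matrix of pairings.
\end{definition}

\begin{corollary}\label{cor:extremal}
Let $X$ be a connected smooth projective variety of dimension $\delta(A)$ on which $A$ occurs. Then $k(X)$ splits $A$ and $\mu_A(X)=1$. In particular, the degree of every closed point of $X$ is divisible by $\ind A$.
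\end{corollary}
\begin{proof}
We have $I_{\delta(A)-1}(A)\subseteq p\Z$, so Theorem~\ref{thm:degree} gives $\langle f,e\rangle\equiv\rk f\cdot\varepsilon(e)\pmod p$. Hence $\mu_A(X)\le1$. By Lemma~\ref{lem:action} there are $e,f$ with $\langle f,e\rangle=1$. So $\mu_A(X)=1$ and $p\nmid\rk f$. Since $\ind A_{k(X)}$ is a power of $p$ dividing $\rk f$, the algebra $A_{k(X)}$ is split. Then the class of $A$ vanishes in $\Br(X)$, and the last claim follows.
\end{proof}

\begin{corollary}
Suppose that $\operatorname{char}k=0$. Let $X$ be a smooth Fano variety with $\Pic\bar X\cong\Z$ on which $A$ occurs. If $\dim X=\per A-1$, then $X$ is a Severi--Brauer variety.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:period} and Theorem~\ref{thm:A} we have $\dim X=\delta(A)$, so $k(X)$ splits $A$. The kernel of $\Br(k)\to\Br(k(X))$ is isomorphic to $\Pic\bar X/\Pic X$. Its order divides the Fano index of $\bar X$, because the canonical bundle is defined over $k$. Thus the Fano index is at least $\per A=\dim X+1$, and $\bar X$ is a projective space by the theorem of Kobayashi and Ochiai \cite{KO73}.
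\end{proof}

\begin{corollary}\label{cor:birational}
Suppose that $\operatorname{char}k=0$. Then $\mu_A$ is a birational invariant of connected smooth projective varieties of dimension $d\le\delta(A)+1$.
\end{corollary}
\begin{proof}
By the weak factorization theorem \cite{AKMW02} it suffices to treat a blow-up $\pi\colon X'\to X$ along a smooth center $C$ of dimension at most $d-2$. Let $j\colon E\to X'$ be the exceptional divisor and let $\rho\colon E\to C$ be the projection. For $e\in K_0(X',A)$ the difference $e-\pi^*\pi_*e$ is supported on $E$. By d\'evissage and the projective bundle theorem it is a sum of classes $j_*(\rho^*e_1\otimes\Oo_E(i))$ with $e_1\in K_0(C,A)$. For every $f\in K_0(X',A^\op)$, the projection formula and Theorem~\ref{thm:degree} give
\[
\bigl\langle f,\,j_*(\rho^*e_1\otimes\Oo_E(i))\bigr\rangle=\bigl\langle\rho_*(j^*f\otimes\Oo_E(i)),\,e_1\bigr\rangle\in I_{d-2}(A)\subseteq p\Z .
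\]
Therefore $\langle f,e\rangle\equiv\langle f,\pi^*\pi_*e\rangle=\langle\pi_*f,\pi_*e\rangle\pmod p$. Since $\pi_*$ is surjective, the two pairings have the same rank.
\end{proof}

\begin{definition}[\cite{BB12,AB18}]
The \emph{representability dimension} $\rdim X$ of a smooth projective variety $X$ is the least $d$ for which there is a semiorthogonal decomposition $\D^b(X)=\langle\D_1,\ldots,\D_m\rangle$ such that every $\D_i$ is equivalent to an admissible subcategory of $\D^b(X_i)$, with $X_i$ smooth and projective of dimension at most $d$.
\end{definition}

\begin{corollary}
If $A$ occurs on a smooth projective variety $X$, then $\rdim X\ge\delta(A)$. Moreover,
\[
\delta(A)\le\rdim\SB(A)\le b(A),
\]
and for a generic algebra with any index sequence both inequalities are equalities.
\end{corollary}
\begin{proof}
Let $P\in\D^b(X)$ satisfy $\mathrm R\Hom(P,P)=A$. Take a decomposition as in the definition, with $d=\rdim X$. Let $P_i\in\D_i$ be the components of $P$. The subcategories $\D_i$ are admissible because $X$ is smooth and projective, and we let $P_i'\in\D_i$ be the image of $P$ under the left adjoint of the inclusion. Then
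\[
n^2=\chi(P,P)=\sum_i\chi(P,P_i)=\sum_i\chi(P_i',P_i).
\]
The algebra $A$ acts on $P_i$ and on $P_i'$ by functoriality. Viewing them as objects of $\D^b(X_i)$, we get $\chi(P_i',P_i)\in n^2I_d(A)$ from Lemma~\ref{lem:action} and Theorem~\ref{thm:degree}. Thus $1\in I_d(A)$, which is the first claim.

The category $\D^b(\SB(A))$ decomposes into the categories $\D^b(A^{\otimes i})$ by \cite{Ber09}. Each of them is an admissible subcategory on the variety of Theorem~\ref{thm:upper}, which gives the upper bound. The last claim follows from Theorem~\ref{thm:generic}.
\end{proof}

\end{document}
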